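\documentclass[12pt]{article}
\usepackage{amsmath,amssymb}
\newcommand{\av}[1]{\left[#1\right]_{\rm av}}
\newcommand{\cE}{{\cal E}}
\newcommand{\Prob}{{\rm Prob}}
\newcommand{\one}{{\bf 1}}

\begin{document}

\centerline{\bf GROUND STATE ORDER OF QUANTUM SPIN GLASSES}
\centerline{\bf IN TWO AND OTHER FINITE DIMENSIONS}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\begin{abstract}
We prove that the Ising spin glass in a weak transverse field has long range spin glass order at zero temperature in every dimension $d$, in particular in $d=2$. The couplings are independent and have bounded densities. Beyond nearest neighbors they must not vanish, but they may be arbitrarily weak and decay as fast as $\exp(-r^\gamma)$ with $\gamma<d/2$. For bounded, summable couplings this establishes a quantum phase transition at a finite, nonzero field. The strictly nearest neighbor model is not covered.
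\end{abstract}

A two-dimensional Ising spin glass is believed to lose its order at any nonzero temperature, because there are large droplets of spins whose reversal costs almost no energy \cite{FH}. Quantum fluctuations are expected to be less destructive. To reverse a droplet at $T=0$ all of its spins have to tunnel, and the amplitude for this should be far smaller even than the energy of the droplet. One therefore expects an ordered phase at weak transverse field, ending at a quantum critical point.

Such transitions have been studied experimentally in dilute dipolar magnets \cite{Wu} and in arrays of superconducting qubits \cite{King}. The theoretical evidence in finite dimensions, beginning with the simulations reviewed by Rieger and Young \cite{RY}, comes from numerical work and approximate renormalization. Here we turn the tunneling argument into a proof.

We consider $N=L^d$ spins in a box $\Lambda$, with free or periodic boundary conditions, and the Hamiltonian
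\begin{equation}
H=-\sum_{i<j}J_{ij}\sigma_i^z\sigma_j^z-\Gamma\sum_i\sigma_i^x ,\qquad \Gamma>0 .
\label{ham}
\end{equation}
The couplings are independent. The probability density of $J_{ij}$ is at most $w(|i-j|)$, where $|i-j|$ is the lattice (graph) distance and $w\ge1$ is a nondecreasing function with
\begin{equation}
\sum_{r\ge1}r^{-1-d/2}\ln w(r)<\infty .
\label{tail}
\end{equation}
The example to keep in mind is $J_{ij}=g(|i-j|)X_{ij}$, with $X_{ij}$ standard Gaussian or uniform on $[-1,1]$, and
\begin{equation}
g(1)=1,\qquad g(r)=\kappa\,e^{-r^\gamma}\quad(r\ge2),\qquad 0<\kappa\le1,\quad 0<\gamma<d/2 .
\label{example}
\end{equation}
Here $w=1/g$ will do. This is the fully unbiased, frustrated Edwards--Anderson model plus a tail that decays faster than any power. Such a tail is not expected to change the universality class.

At $\Gamma=0$ there is a single pair of classical ground states and order is perfect. For $\Gamma>0$ the Perron--Frobenius theorem gives a unique ground state $\psi$, which is positive in the basis of configurations $S=(S_i)$, $S_i=\pm1$, and even under $S\to-S$. Let $E$ be its energy, $K=H-E\ge0$, and $\Delta$ the lowest eigenvalue of $K$ on odd states. We write $\langle\cdots\rangle$ for expectations in $\psi$ and $\av{\cdots}$ for the disorder average. Order is measured by the equal time overlap $Q=N^{-1}\sum_iS_i^aS_i^b$ of two replicas and by the autocorrelation function in imaginary time,
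\begin{equation}
\langle Q^2\rangle=\frac1{N^2}\sum_{i,j}\langle\sigma_i^z\sigma_j^z\rangle^2,\qquad
G(\tau)=\frac1N\sum_i\av{\langle\sigma_i^ze^{-\tau K}\sigma_i^z\rangle}.
\end{equation}
The question is whether these stay positive as $L\to\infty$ at fixed $\Gamma$. The usual stability theory for ground states does not answer it, since the classical excitation gap closes as $L$ grows.

For the infinite range model, order at weak field was proved by Leschke, Manai, Ruder and Warzel \cite{LMRW}. In finite dimensions the closest rigorous result is that of Yin and Lucas \cite{YL}. They prove that symmetry breaking in gapless magnets survives a weak transverse field if the classical model obeys a Peierls condition. This covers ferromagnetically biased random bonds, but not a spin glass, whose large domain walls are cheap. Expansions around $\Gamma=0$ have been used to study uniqueness of the ground state \cite{Itoi}. For classical spin glasses, order at $T>0$ has recently been obtained for slowly decaying power law couplings \cite{OO}. (The Majorana solution proposed in \cite{Vasin} treats as commuting a set of bond operators that anticommute when they share a site, so we do not regard it as a proof.)

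For $d=2$ and $3$ the Monte Carlo studies \cite{RY,Guo} located a transition and estimated its exponents. Much larger simulations in $d=2$ by Bernaschi et al.\ \cite{Bern} give $1/\nu\approx0.7$ and find that $\Delta$ closes faster than any power of $L$ at the critical point. Projection Monte Carlo gives $\Gamma_c=1.98(7)$ for Gaussian bonds \cite{BP}. We know of no earlier proof that a frustrated two-dimensional spin glass with symmetric, rapidly decaying couplings is ordered at any $\Gamma>0$. We shall prove the following.

\medskip\noindent
{\it There is a constant $C$, depending only on $d$, with this property. For any $\Gamma>0$ and any integer $\ell\ge100$ put
\begin{equation}
\Theta=C\Big(w(1)\,\Gamma\,\ell^{3d}+\sum_{r\ge\ell}r^{-1-d/2}\ln\big(r\,w(r)\big)\Big).
\label{theta}
\end{equation}
Then, for all $L\ge\ell$,
\begin{align}
&\av{\langle Q^2\rangle}\ge1-\Theta, \label{order}\\
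&\Delta\le20\,\Gamma N\exp\big(-2^{-1-d/2}\sqrt N\big)\quad\mbox{with probability at least }1-\Theta. \label{gap}
\end{align}
Moreover
\begin{equation}
q_{EA}:=\lim_{\tau\to\infty}\liminf_{L\to\infty}G(\tau)\ge1-\Theta .
\label{qea}
\end{equation}}

\noindent
By (\ref{tail}), $\Theta$ becomes as small as we like on choosing first $\ell$ large and then $\Gamma$ small.

The method is to merge blocks of spins into ever heavier rigid clusters, as in the strong disorder renormalization group \cite{Fisher}. A cluster of $n$ spins will be shown to tunnel with an amplitude at most $e^{-c\sqrt n}$. Neighboring clusters are joined by a random coupling that is much larger than this, so they lock together except with small probability. A similar competition between long lived clusters and weak links appears in the work of Aizenman, Klein and Newman on ferromagnets \cite{AKN}. The loss of order is summed over scales as in Dyson's argument \cite{Dyson}. We never compute an effective Hamiltonian or identify the classical ground state. Every estimate refers to the full operator $K$, and this is why frustration does no harm.

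Three tools are needed. All vectors are real. We put $\cE(\varphi)=(\varphi,K\varphi)$. For a unit vector $\Phi$, the symbols $\Prob_\Phi$ and $\langle\cdots\rangle_\Phi$ refer to the distribution $\Phi(S)^2$. Functions of $S$ act by multiplication. If $S^i$ denotes $S$ with spin $i$ reversed, we define
\[
Df(S)=\sum_i\big(f(S^i)-f(S)\big)^2 .
\]

The first tool says that a given pair of spins usually has the same correlation in \emph{all} states of low energy. It is a many-body form of Wegner's estimate and rests on convexity, as in the argument of Aizenman and Wehr \cite{Weg}. Fix $i\ne j$ and $t>0$, put $b=S_iS_j$, and regard $E$ as a function of $J=J_{ij}$. It is concave, with slope $-\langle b\rangle\in[-1,1]$. Hence the two numbers
\[
R_\pm=E(J)\mp t\langle b\rangle-E(J\pm t)
\]
are nonnegative. The variational principle $H\mp tb\ge E(J\pm t)$ gives $\pm t(\langle b\rangle_\Phi-\langle b\rangle)\le\cE(\Phi)+R_\pm$. Their sum is
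\[
R_{ij}(t)=R_++R_-=\int_0^t\big(E'(J-s)-E'(J+s)\big)\,ds .
\]
The total variation of $E'$ is at most 2, so the integral of $R_{ij}(t)$ over $J\in\mathbb R$ is at most $2t^2$. Thus, for all unit vectors $\Phi$ simultaneously,
\begin{equation}
\big|\langle b\rangle_\Phi-\langle b\rangle\big|\le\frac{\cE(\Phi)+R_{ij}(t)}t,\qquad
\av{R_{ij}(t)}\le2\,w(|i-j|)\,t^2 .
\label{wegner}
\end{equation}
This is the only place where randomness enters.

The second tool gives the energy cost of multiplying a state by a function $f$. Only the transverse field fails to commute with $f$, and symmetrizing in $S\leftrightarrow S^i$ gives
\begin{equation}
\cE(f\varphi)=(f^2\varphi,K\varphi)+\frac\Gamma2\sum_{S,i}\varphi(S)\varphi(S^i)\big(f(S^i)-f(S)\big)^2 .
\label{ims}
\end{equation}
Since $K\psi=0$ and $2xy\le x^2+y^2$, it follows that
\begin{equation}
\cE(f\psi)\le\tfrac12\Gamma\langle Df\rangle .
\label{cost}
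\end{equation}

The third tool is a tunneling estimate of Agmon's type \cite{Agmon}. Let $Y\ge0$ be a function that changes by at most 2 under a spin flip. Let $0<\lambda\le1/2$ and $\omega>0$, and let $P$ be the spectral projection on $K\le\omega$. Suppose that for all unit vectors $\Phi$
\begin{align}
&\Gamma\lambda^2\langle DY\rangle_\Phi\le\tfrac12\cE(\Phi)+\omega, \label{hypa}\\
&\Prob_\Phi(Y=0)\ge\tfrac14\quad\mbox{if }\cE(\Phi)\le4\omega. \label{hypb}
\end{align}
We claim that
\begin{equation}
\|e^{\lambda Y}P\|\le2 .
\label{agmon}
\end{equation}
To see this, call the norm $A$, choose a unit vector $\varphi=P\varphi$ attaining it, and put $\Phi=e^{\lambda Y}\varphi/A$. Apply (\ref{ims}) with $f=e^{\lambda Y}/A$. The first term equals $(\Phi,e^{\lambda Y}PK\varphi)/A\le\|K\varphi\|\le\omega$. In the second term use $(e^x-e^y)^2\le2e^{x+y}(x-y)^2$, which holds for $|x-y|\le1$. This gives
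\[
\cE(\Phi)\le\omega+\Gamma\lambda^2\langle DY\rangle_\Phi ,
\]
so $\cE(\Phi)\le4\omega$ by (\ref{hypa}). Then (\ref{hypb}) yields $\frac14\le\|\one_{Y=0}\,\varphi\|^2/A^2\le A^{-2}$, which is (\ref{agmon}).

We now introduce the blocks. Let $2^p\ell\le L<2^{p+1}\ell$. Halve all sides of $\Lambda$, as evenly as possible, $p$ times in succession. This produces blocks of levels $k=p,\dots,0$, with $\Lambda$ at level $p$. The sides of a level $k$ block lie between $2^k\ell$ and $2^{k+1}\ell$, and for $k\ge1$ it has $m=2^d$ children. Put
\[
n_k=(2^{k+1}\ell)^d,\qquad w_k=w(2^{k+1}d\ell),\qquad \eta=\frac1{8m}.
\]
The volume $|B|$ of a level $k$ block lies between $n_k/m$ and $n_k$, and the couplings inside it have densities at most $w_k$. For all $k\ge0$ define
\begin{equation}
\begin{gathered}
\omega_0=16\Gamma,\qquad \omega_{k+1}=\frac{\omega_k}{w_{k+1}n_{k+1}^3},\qquad
\epsilon_k^2=\frac{\omega_{k+1}}{\omega_0\,n_{k+1}},\\
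\lambda_k=\frac1{2\sqrt{n_k}},\qquad y_k=\Big\lceil2+\lambda_k^{-1}\ln(2/\epsilon_k)\Big\rceil .
\end{gathered}
\label{scales}
\end{equation}
Here $\omega_k$ is the energy below which a block should be rigid, $\epsilon_k$ bounds its tunneling amplitude, and $y_k$ is the part of its moment that we give up. A unit vector is called \emph{$k$-low} if $\cE(\Phi)\le4\omega_k$.

Set $t_0=10n_0\omega_0/\eta$ and $t_k=5\omega_k/\eta$ for $k\ge1$. A level $k$ block is \emph{resonant} if $R_{ij}(t_k)>\omega_k$ for one of its pairs. At level 0 only nearest neighbor pairs are counted. By (\ref{wegner}) and Markov's inequality, the probability of resonance is at most
\begin{equation}
\pi_0=200\,d\,\eta^{-2}w(1)\,n_0^3\,\omega_0,\qquad
\pi_k=25\,\eta^{-2}\omega_0/n_k\quad(k\ge1).
\label{pi}
\end{equation}
In a nonresonant block, (\ref{wegner}) shows that for each of these pairs, each sign $s$, and any two $k$-low states,
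\begin{equation}
\big|\Prob_\Phi(S_iS_j=s)-\Prob_{\Phi'}(S_iS_j=s)\big|\le\frac{5\omega_k}{t_k}
=\begin{cases}\eta/(2n_0),&k=0,\\ \eta,&k\ge1.\end{cases}
\label{lock}
\end{equation}

From here on the couplings are fixed. To each level $k$ block $B$ we assign an integer moment $a_B\ge0$, signs $\xi_i$ for $i\in B$, and an odd, integer valued function $F_B$ of the spins in $B$. They will have three properties.
\begin{itemize}
\item[(i)] $|F_B|\le a_B$, a spin flip changes $F_B$ by at most 2, and
\[
\Big|F_B-\sum_{i\in B}\xi_iS_i\Big|\le|B|-a_B .
\]
\item[(ii)] The function $W_B=(DF_B/4n_k)^{1/2}$ satisfies, for every vector $\varphi$,
\[
\|W_B\varphi\|\le\epsilon_k\|\varphi\|+\alpha_k\,\cE(\varphi)^{1/2},\qquad
\alpha_k=\omega_0^{-1/2}\Big(1+\sum_{j=1}^kn_j^{-1/2}\Big).
\]
\item[(iii)] If $a_B>0$, there is a site $i_B\in B$ such that in every $(k+1)$-low state
\[
\Prob_\Phi(F_B\ne a_BS_{i_B})\le\eta_k,\qquad \eta_k=\frac\eta2+9\sum_{j=1}^k\frac1{n_{j+1}} .
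\]
\end{itemize}
Because $\ell\ge100$, we have $\alpha_k^2\le4/\omega_0$ and $\eta_k\le\eta$ for all $k$. Property (ii) says that $F_B$ is nearly conserved. Property (iii) says that a single spin reveals its sign.

To \emph{discard} a block means to set $a_B=0$ and $F_B=0$, with any signs $\xi_i$. Then (i)--(iii) hold trivially. We discard every resonant block, every level 0 block with $|B|\le y_0$, and every block of level $k\ge1$ whose children all have moments at most $y_k$. For each remaining block we first define a function $U$ and an integer $\bar a>y_k$ with $|U|\le\bar a$. We then check (\ref{hypa}) and (\ref{hypb}) for
\[
Y=\bar a-|U|,\qquad \lambda=\lambda_k,\qquad \omega=\omega_k .
\]

Consider first level 0. Take a spanning tree of nearest neighbor bonds in $B$, rooted at a site $i_B$. For each tree bond choose a sign $s_{ij}$ such that the indicator $h$ of $S_iS_j=s_{ij}$ has $\langle h\rangle\ge1/2$. Since $Dh=2$, the state $h\psi/\|h\psi\|$ has $\cE\le2\Gamma$ by (\ref{cost}), so it is 0-low. In this state $S_iS_j=s_{ij}$ with certainty. By (\ref{lock}), in any 0-low state all tree bonds therefore take their values $s_{ij}$ with probability at least $1-\eta/2$.

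Define $\xi$ by $\xi_{i_B}=1$ and $\xi_i\xi_j=s_{ij}$ on the tree. Put $U=\sum_{i\in B}\xi_iS_i$ and $\bar a=|B|$. We have just shown that
\begin{equation}
\Prob_\Phi(U\ne\bar aS_{i_B})\le\eta/2\quad\mbox{for 0-low }\Phi ,
\label{base}
\end{equation}
which implies (\ref{hypb}). Also $\Gamma\lambda_0^2DY\le\Gamma$, which implies (\ref{hypa}).

Now let $k\ge1$ and assume (i)--(iii) at level $k-1$. Label the children of positive moment by $\mu=1,2,\dots$, with $a_1$ the largest moment, so that $a_1>y_k$. Write $f_\mu=F_\mu/a_\mu$, and let $i_\mu$ be the site given by (iii). For $\mu\ne1$ choose a sign $s_\mu$ such that
\[
h=\tfrac12(1+s_\mu f_1f_\mu)
\]
has $\langle h\rangle\ge1/2$. Then $\|h\psi\|^2\ge1/4$. The children are disjoint, $|f_\mu|\le1$ and $a_\mu\ge1$, so $Dh\le(DF_1+DF_\mu)/4$. Property (ii) with $\varphi=\psi$ gives $\langle Dh\rangle\le2n_{k-1}\epsilon_{k-1}^2$. By (\ref{cost}) and (\ref{scales}), the state $\Phi_\mu=h\psi/\|h\psi\|$ has
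\[
\cE(\Phi_\mu)\le4\Gamma n_{k-1}\epsilon_{k-1}^2\le\omega_k ,
\]
so it is $k$-low.

On configurations with $f_1=S_{i_1}$ and $f_\mu=S_{i_\mu}$, the function $h$ vanishes unless $S_{i_1}S_{i_\mu}=s_\mu$. Hence (iii) gives $\Prob_{\Phi_\mu}(S_{i_1}S_{i_\mu}\ne s_\mu)\le2\eta$. By (\ref{lock}), the same probability is at most $3\eta$ in \emph{every} $k$-low state. This is the step in which two clusters lock, and the only one that uses couplings beyond nearest neighbors.

With $s_1=1$ we set
\[
U=\sum_\mu s_\mu F_\mu,\qquad \bar a=\sum_\mu a_\mu,\qquad i_B=i_1 .
\]
The signs $\xi_i$ are inherited from the children, multiplied by $s_\mu$ in child $\mu$. In a $k$-low state, $U=\bar aS_{i_B}$ except with probability $m\eta+3m\eta=1/2$. This proves (\ref{hypb}). Furthermore
\[
DY\le DU=\sum_\mu DF_\mu=4n_{k-1}\sum_\mu W_\mu^2 .
\]
Property (ii) and $n_k=mn_{k-1}$ then give
\[
\Gamma\lambda_k^2\langle DY\rangle_\Phi\le2\Gamma\epsilon_{k-1}^2+2\Gamma\alpha_{k-1}^2\,\cE(\Phi)\le\omega_k+\tfrac12\cE(\Phi),
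\]
which is (\ref{hypa}).

Thus (\ref{agmon}) is available at every level. If $P_k$ is the projection on $K\le\omega_k$, the choice of $y_k$ gives
\begin{equation}
\|e^{\lambda_kY}P_k\|\le2,\qquad \|\one_{Y\ge y_k-2}\,P_k\|\le\epsilon_k .
\label{rare}
\end{equation}
We complete the definition by truncating $U$:
\begin{equation}
a_B=\bar a-y_k,\qquad F_B=\max\big(-a_B,\min(U,a_B)\big).
\label{clip}
\end{equation}
The truncation makes $F_B$ insensitive to the ordinary small fluctuations inside the block. It remains to verify (i)--(iii).

For (i), note that $|F_B-U|\le y_k$ and $|U-\sum_{i\in B}\xi_iS_i|\le|B|-\bar a$. For $k\ge1$ the second bound is the sum of (i) over all children. Truncation does not increase the effect of a spin flip.

For (ii), a spin flip cannot change $F_B$ when $|U|\ge a_B+2$. Since also $DF_B\le4n_k$, we have $W_B\le\one_{Y\ge y_k-2}$, and (\ref{rare}) gives $\|W_BP_k\varphi\|\le\epsilon_k\|\varphi\|$. The remainder $\varphi'=(1-P_k)\varphi$ obeys $\omega_k\|\varphi'\|^2\le\cE(\varphi')\le\cE(\varphi)$. For $k=0$ the bound $W_B\le1$ finishes the proof. For $k\ge1$ we use $W_B^2\le m^{-1}\sum_\mu W_\mu^2$ and (ii) for the children:
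\[
\|W_B\varphi'\|\le\big(\epsilon_{k-1}\omega_k^{-1/2}+\alpha_{k-1}\big)\cE(\varphi)^{1/2}=\alpha_k\,\cE(\varphi)^{1/2}.
\]

For $k=0$, property (iii) follows from (\ref{base}). For $k\ge1$, suppose that $Y\le y_k$ and $f_1=S_{i_1}$. Then $|U|\ge a_B$. The sign of $U$ is $S_{i_1}$, since otherwise $Y\ge2a_1>y_k$. Hence $F_B=a_BS_{i_B}$. In a $(k+1)$-low state the condition $f_1=S_{i_1}$ fails with probability at most $\eta_{k-1}$. Splitting $\Phi$ with $P_k$ as before gives
\[
\Prob_\Phi(Y>y_k)\le\Big(\epsilon_k+2\sqrt{\omega_{k+1}/\omega_k}\Big)^2\le\frac9{n_{k+1}} .
\]
This proves (iii) and closes the induction.

We next count how much of the moment survives. Let $u=1-a_\Lambda/N$. A nonresonant block loses at most $my_k$ relative to the total moment of its children (relative to $|B|$ if $k=0$), whether or not it is discarded. A resonant block loses at most $|B|$. There are at most $mN/n_k$ blocks of level $k$, so
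\begin{equation}
\av{u}\le\sum_{k\ge0}\big(\pi_k+m^2y_k/n_k\big).
\label{loss}
\end{equation}
By (\ref{pi}), the sum of the $\pi_k$ is at most a constant times $w(1)\Gamma\ell^{3d}$. By (\ref{scales}),
\[
\ln\epsilon_k^{-2}=\ln n_{k+1}+\sum_{j=1}^{k+1}\ln(w_jn_j^3).
\]
Since $n_k$ grows geometrically, exchanging the order of summation bounds $\sum_ky_k/n_k$ by a constant times $\sum_{j\ge1}n_j^{-1/2}\ln(n_jw_j)$. Because $w$ is nondecreasing, the $j$th term is at most a constant times the part of the series in (\ref{theta}) with $2^{j+1}d\ell\le r<2^{j+2}d\ell$. All these constants depend only on $d$. As $1/N\le\ell^{-d}$, we can fix $C$ so that
\begin{equation}
8\av{u}+8/N\le\Theta .
\label{final}
\end{equation}

The three assertions now follow from the top block. Suppose that $\Lambda$ is not discarded. Let $M=N^{-1}\sum_i\xi_iS_i$, and let $f={\rm sign}\,U$ with ${\rm sign}\,0=0$. By (\ref{rare}), $\Prob_\psi(Y>y_p)\le\epsilon_p^2\le1/N$. When $Y\le y_p$ we have $F_\Lambda=a_\Lambda f$, and (i) gives $Mf\ge1-2u$. Therefore
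\begin{equation}
\langle Mf\rangle\ge1-2u-2/N .
\label{mf}
\end{equation}
Two applications of the Cauchy--Schwarz inequality, and $x^4\ge4x-3$, give
\[
\langle Q^2\rangle\ge\langle M^2\rangle^2\ge\langle Mf\rangle^4\ge1-8u-8/N .
\]
The last bound is trivially true if $\Lambda$ is discarded, since then $u=1$. Averaging and using (\ref{final}) proves (\ref{order}).

For the gap we use an odd trial state, in the manner of Horsch and von der Linden \cite{HL}. With probability at least $1-2\av{u}$ we have $u\le1/2$, and then $\bar a\ge N/2$. Since $Df\le4N\one_{|U|\le2}$ and $n_p\le mN$, equations (\ref{cost}) and (\ref{rare}) give
\begin{equation}
\cE(f\psi)\le8\Gamma Ne^{-2\lambda_p(\bar a-2)}\le10\,\Gamma N\exp\big(-2^{-1-d/2}\sqrt N\big).
\label{trial}
\end{equation}
The state $f\psi$ is odd and $\|f\psi\|^2\ge1-1/N\ge1/2$. This proves (\ref{gap}).

For the same samples, the inequality $(1-e^{-x})^2\le x$ yields
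\[
\frac1N\sum_i\big\|e^{-\tau K/2}\sigma_i^z\psi\big\|\ge\big(M\psi,e^{-\tau K/2}f\psi\big)\ge\langle Mf\rangle-\sqrt{\tau\cE(f\psi)/2}.
\]
By $x^2\ge2x-1$, (\ref{mf}) and (\ref{trial}), the autocorrelation function of the sample is at least $1-4u-o(1)$ as $L\to\infty$, uniformly in the sample. For $u>1/2$ this bound is trivial. Averaging proves (\ref{qea}).

For periodic boundary conditions and translation invariant disorder, (\ref{order}) extends to each pair of sites. The averaged probability that $S_i^aS_i^b$ differs from the sign of $Q$ (taken as $+1$ if $Q=0$) does not depend on $i$. It equals $(1-\av{\langle|Q|\rangle})/2\le\Theta/2$. Hence
\begin{equation}
\av{\langle\sigma_i^z\sigma_j^z\rangle^2}\ge1-2\Theta\quad\mbox{at every distance.}
\end{equation}

To conclude that there is a transition we must also exclude order at large field. This part is a standard mean field bound. Assume that $\sum_j|J_{ij}|\le\bar J$ for all $i$ and $L$, and let $\Gamma>\bar J$. At inverse temperature $\beta$ the Suzuki--Trotter formula represents (\ref{ham}) as a limit of classical Ising models in zero field, with ferromagnetic couplings in the time direction. We use two inequalities for such models \cite{GL}. Ginibre's inequality states that $|\langle S_1S_2\rangle|$ is bounded by $\langle S_1S_2\rangle$ in the ferromagnet obtained by taking absolute values of all couplings. Lebowitz's inequality states that in a ferromagnet
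\[
\langle S_1S_2S_3S_4\rangle-\langle S_1S_2\rangle\langle S_3S_4\rangle\le\langle S_1S_3\rangle\langle S_2S_4\rangle+\langle S_1S_4\rangle\langle S_2S_3\rangle .
\]

Let $\chi_{ij}=\int_0^\beta\langle S_i(0)S_j(\tau)\rangle\,d\tau$. For the ferromagnet with couplings $\zeta|J_{ij}|$, Lebowitz's inequality gives $d\chi/d\zeta\le\chi|J|\chi$ entry by entry. The largest row sum $X(\zeta)$ of $\chi$ therefore satisfies
\[
X(\zeta)\le X(0)+\bar J\int_0^\zeta X^2,\qquad X(0)=\frac{\tanh\beta\Gamma}\Gamma\le\frac1\Gamma ,
\]
so $X(1)\le1/(\Gamma-\bar J)$. By Ginibre's inequality the matrix $\chi$ of the spin glass has norm at most $1/(\Gamma-\bar J)$. As $\beta\to\infty$ its entries tend to $2(\sigma_i^z\psi,K^{-1}\sigma_j^z\psi)$. For $V=\sum_iv_iS_i$ with $\sum_iv_i^2=1$, the Cauchy--Schwarz inequality and (\ref{cost}) give
\[
\langle V^2\rangle^2\le(V\psi,K^{-1}V\psi)\,\cE(V\psi)\le\frac\Gamma{\Gamma-\bar J}.
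\]
This bounds the norm of the positive matrix $\langle\sigma_i^z\sigma_j^z\rangle$, whose trace is $N$. Consequently
\begin{equation}
N\langle Q^2\rangle\le(1-\bar J/\Gamma)^{-1/2}.
\label{para}
\end{equation}
Let $\Gamma_c$ be the supremum of the fields for which $\liminf_{L\to\infty}\av{\langle Q^2\rangle}>0$. For every model obeying both (\ref{tail}) and the bound $\bar J$, such as (\ref{example}) with uniformly distributed $X_{ij}$, we obtain
\begin{equation}
0<\Gamma_c\le\bar J<\infty .
\end{equation}

Table~\ref{tab} lists what the results mean in low dimensions. All power laws are admissible in every $d$. For them the choice $\ell\approx\Gamma^{-2/(7d)}$ gives $\Theta=O(\Gamma^{1/7}\ln(1/\Gamma))$ as $\Gamma\to0$. For (\ref{example}) the same choice gives
\[
\Theta=O\Big(\Gamma^{1/7}\ln\frac1{\kappa\Gamma}+\Gamma^{(1-2\gamma/d)/7}\Big),
\]
uniformly in $\kappa$. The tail may therefore be as weak as $\kappa=\exp(-\Gamma^{-1/8})$, smaller than any power of the field, and the order parameter still tends to 1 as $\Gamma\to0$.

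\begin{table}[h]
\caption{Examples of the decay $g(r)$ of the couplings for which spin glass order at weak field is proved, and the bound (\ref{gap}) on the gap in the ordered phase. Here $c>0$ is a constant.}
\label{tab}
\begin{center}
\begin{tabular}{|c||c|c|c|}\hline
 & $d=1$ & $d=2$ & $d=3$\\ \hline
$r^{-s}$ & all $s$ & all $s$ & all $s$\\
$\exp(-r^\gamma)$ & $\gamma<1/2$ & $\gamma<1$ & $\gamma<3/2$\\
$\exp(-r/\ln^2r)$ & --- & yes & yes\\
$\exp(-r)$ & --- & --- & yes\\ \hline
$\Delta$ at most & $e^{-cL^{1/2}}$ & $e^{-cL}$ & $e^{-cL^{3/2}}$\\ \hline
\end{tabular}
\end{center}
\end{table}

These results establish, for couplings that may decay faster than any power, the ordered segment of the $T=0$ axis in the two-dimensional phase diagram of \cite{RY}. They do not determine the critical exponents, and (\ref{para}) has been shown only for bounded couplings. Nor do they reach the nearest neighbor model used in the simulations. There the locking of two large clusters must be produced by an effective coupling through the intervening spins, and one would need to show that frustration only rarely cancels this coupling to exponential accuracy.

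\end{document}
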